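# A NO-LOSE THEOREM FOR HEAVY HIGGS BOSONS WITH AN ARBITRARY SINGLET SECTOR

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the hadron collider no-lose theorem to the heavy Higgs doublet in models with any number of singlets. We find in closed form the smallest fraction of a Higgs signal that can survive mixing of given total strength, whatever the masses and decays of the singlets. Vacuum stability limits that strength, which yields a minimum $b\bar b\to\tau^+\tau^-$ cross section in supersymmetric singlet models.

## 1. Introduction

A collider search tests a model decisively only if no choice of parameters can remove the signal. The working group report of Gunion and Geer [1] reached such a no-lose theorem for the minimal supersymmetric model (MSSM): at least one of its Higgs bosons would be seen at the SSC. The guarantee rested mainly on the light scalar, and it assumed the minimal field content. No comparable guarantee was obtained for the heavy states.

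A light scalar has since been found, and the question now concerns the heavy doublet. At large $\tan\beta$ the leading probe is $b\bar b\to H^0,A^0\to\tau^+\tau^-$. In a benchmark scenario with heavy superpartners, ATLAS excludes $\tan\beta>8$ at a mass of 1 TeV and $\tan\beta>19$ at 1.5 TeV [2]. Gauge singlets weaken such limits. By mixing with the doublet they spread its signal in mass and give it invisible decays.

Espinosa and Gunion [3] proved a no-lose theorem for Higgs sectors of any complexity. It uses the recoil mass at an $e^+e^-$ collider, where the decay mode does not matter. At hadron colliders a Higgs continuum can be detected if it decays visibly [4], but mixing combined with invisible decay has been proposed as a way to hide it [5]. For models with one singlet, coverage has been studied by parameter scans and benchmarks [6–8]. We know of no earlier positive lower bound on a visible rate that holds for all singlet spectra. The usual sum of cross sections times branching ratios gives none, since it vanishes as the singlet widths grow. Sakurai and Yin [9] showed that this sum fails for a broad singlet, because a large width suppresses the mixing.

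We obtain two results.

1. Let $\gamma=M\Gamma$ describe the width of the unmixed Higgs boson, and let $\delta^2$ be the sum of the squares of its mass-squared mixing entries. At least a fraction $F(\delta/\gamma)$ of the signal survives. We give $F$ explicitly and show that it is optimal for every $\delta/\gamma$ (Section 3).
2. In the MSSM with any number of singlet superfields and a stable vacuum, $\delta$ is bounded at leading order in terms of $M$ and dimensionless couplings. This gives a minimum $\tau^+\tau^-$ rate that is independent of all singlet, chargino and neutralino masses and phases (Section 4).

These are statements about rates. We have performed no detector simulation and claim no discovery significance.

The first proof uses a reflection coefficient, as in Fano's theory of broadband matching [10]. Churilov [11] recently used a construction similar to that of Section 3.2 for a different problem, the worst reflection in a fixed band. The limit $\gamma\to0$ of our bound is the time–energy inequality of Gislason, Sabelli and Wood [12].

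## 2. The Signal and the Mixing Parameter

### *2.1. The Cross Section*

Let $H$ be the doublet with the vacuum expectation value $v=246$ GeV, and let $\Phi$ be the heavy doublet. The complex neutral field $\Phi^0$ has effective Yukawa couplings $y_b$ and $y_\tau$. We work at large $\tan\beta$, and neglect $m_b$, $m_\tau$ and the much smaller $b$ and $\tau$ couplings of $H$.

Two helicity amplitudes for $b\bar b\to\tau^+\tau^-$ have modulus $y_by_\tau s|P(s)|$, where $P$ is the full $\Phi^0\Phi^{0*}$ propagator. Other helicities, including those of photon and $Z$ exchange, add incoherently. Averaging over spins and colors, the Higgs signal obeys
$$\sigma\ge\frac{y_b^2y_\tau^2}{96\pi}\int ds\,W(s)\,|P(s)|^2 .\tag{1}$$
Here $W\ge0$ is $s$ times the differential $b\bar b$ luminosity times the acceptance. Equality holds if the $\Phi^0\Phi^0$ propagator vanishes.

Only the integral of $|P|^2$ enters Section 3. Its result therefore applies whenever production and decay proceed through one Higgs field, as in the visible light-Higgs modes of Ref. [1].

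### *2.2. The Propagator*

Choose a subtraction point $s=-Q^2$ and put $T=M^2+Q^2$. We write
$$\frac1{P(s)}=M^2-s-i\gamma\,\frac{s+Q^2}{T}-\int\frac{(s+Q^2)^2\,d\nu(t)}{(t+Q^2)^2\,(t-s-i0)} .\tag{2}$$
The $\gamma$ term describes the ordinary decay channels. It is a fixed width for $Q=\infty$ and a running width for $Q=0$.

Everything else is contained in the measure $\nu$, which is nonnegative by unitarity. A stable singlet with mixing entry $\delta_k$ contributes weight $|\delta_k|^2$ at $t=m_k^2$. Singlet decays and mixing among singlets redistribute that weight. The conjugate field $\Phi^{0*}$ counts as one more such state, with $|\delta_k|=|m_H^2-m_A^2|/2$, so CP violation is included.

We may also set $\gamma=0$ and place every channel in $\nu$. Equation (2) is then the twice-subtracted dispersion relation, and no width approximation is made.

The mixing parameter is
$$\delta^2=\int\omega(t)^3\,d\nu(t),\qquad \omega(t)=\frac{T}{t+Q^2}.\tag{3}$$
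For $Q=\infty$ this is $\sum_k|\delta_k|^2$. For finite $Q$, very heavy states decouple from it.

Now set $x(s)=(s-M^2)\,\omega(s)$. We have $dx/ds=\omega^2$ and $x(t)-x(s)=(t-s)\,\omega(t)\omega(s)$. It follows that $P=\omega\,G(x+i0)$ and $|P|^2ds=|G|^2dx$, where
$$G(z)=-\frac1{z+\Sigma(z)+i\gamma},\qquad \Sigma(z)=\int\frac{\omega(t)^3\,d\nu(t)}{x(t)-z}.\tag{4}$$
Thus, for every $Q$, $\Sigma$ is the Cauchy transform of a nonnegative measure of mass $\delta^2$. The bound of Section 3 uses nothing more.

We shall need one standard theorem, due to Nevanlinna. A function analytic in the upper half plane, with nonnegative imaginary part and asymptotic to $-c/z$ along the imaginary axis, is the Cauchy transform of a nonnegative measure of mass $c$.

## 3. The Optimal Bound

### *3.1. The Surviving Fraction*

For $\gamma>0$ define
$$f_w=\frac\gamma\pi\int_{-w}^{w}|G|^2dx,\qquad f=f_\infty .$$
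Without mixing $f=1$, so $f$ is the fraction of the resonance signal that survives.

For $0<\theta<\pi$ let $N=\sin\theta-\theta\cos\theta$, and set
$$F=1-\frac{\sin^3\theta}{3N},\qquad \delta_\theta^2=\frac{\gamma^2}{3}\left[1+\frac{\pi^2(\sin^2\theta-F)}{N^2}\right].\tag{5}$$
We also use $R=\pi\gamma/N$, $a=R\sin\theta$ and $\rho=R\cos\theta$. The function $\delta_\theta$ is continuous, diverges as $\theta\to0$ and vanishes as $\theta\to\pi$. It therefore takes every positive value.

**Theorem 1.** *Every propagator (4) with $\delta\le\delta_\theta$ has $f\ge F$. Equality is attained by a spectrum with $\delta=\delta_\theta$ supported in $|x|\le a$. Moreover, for every $w>a$,*
$$f_w\ge F-\frac{2\gamma}{\pi w}\,\frac{1+\rho^2/(3w^2)}{(1-a^2/w^2)^3}.\tag{6}$$

Expanding (5) at the two ends of its range gives
$$F\simeq1-\frac{\delta^2}{\gamma^2}\quad(\delta\ll\gamma),\qquad F\simeq\frac{6\pi}{5\sqrt5}\,\frac\gamma\delta\quad(\delta\gg\gamma).\tag{7}$$

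It is useful to compare with one singlet, degenerate with the doublet, whose width term is $\gamma_s$. Then $\Sigma=-\delta^2/(z+i\gamma_s)$, and direct integration gives
$$f=1-\frac{\delta^2\gamma_s}{(\gamma+\gamma_s)(\delta^2+\gamma\gamma_s)} .$$
The minimum, at $\gamma_s=\delta$, is $f_1=1-\delta^2/(\gamma+\delta)^2$. The branching ratio sum would instead give $\gamma/(\gamma+\gamma_s)$, which can be arbitrarily small.

**Table 1:** The minimum $F$ over all singlet sectors, and the minimum $f_1$ for one degenerate singlet.

| $\theta$ | $3\pi/4$ | $2\pi/3$ | $\pi/2$ | $\pi/3$ | $\pi/4$ | $\pi/6$ |
|---|---|---|---|---|---|---|
| $\delta/\gamma$ | 0.265 | 0.459 | 1.196 | 3.33 | 6.31 | 14.9 |
| $F$ | 0.950 | 0.887 | 0.667 | 0.368 | 0.223 | 0.105 |
| $f_1$ | 0.956 | 0.901 | 0.703 | 0.409 | 0.255 | 0.122 |

### *3.2. The Worst-Case Spectrum*

Put $u=z+\Sigma(z)$ and
$$r(z)=1+2i\gamma G(z)=\frac{u-i\gamma}{u+i\gamma}.$$
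In the upper half plane ${\rm Im}\,u>0$, so $|r|<1$ and $|G|\le1/\gamma$. The spectral measure of $G$ has unit mass, and it is absolutely continuous because $G$ is bounded. Hence $\int{\rm Im}\,G\,dx=\pi$, that is, $\int2\,{\rm Re}(1-r)\,dx=4\pi\gamma$. Therefore
$$f=\frac1{4\pi\gamma}\int|1-r|^2dx=1-\frac1{4\pi\gamma}\int(1-|r|^2)\,dx .\tag{8}$$

In the sector $|\arg z-\pi/2|\le\pi/4$, dominated convergence gives $z\Sigma\to-\delta^2$ as $z\to\infty$. Since $\log r=-2i\arctan(\gamma/u)$,
$$\log r=-\frac{2i\gamma}{z}-\frac{2i}{z^3}\left(\gamma\delta^2-\frac{\gamma^3}3\right)+o(z^{-3}).\tag{9}$$

To construct the extremal case, define
$$q(z)=\frac{z^2+\rho^2}{R^2},\qquad \ell(t)=-\log q(t),\qquad \eta=\max(-\rho,0),$$
and
$$r_*(z)=\frac{z-i\eta}{z+i\eta}\,\exp\left[\frac i{2\pi}\int_{-a}^a\frac{\ell(t)\,dt}{t-z}\right].\tag{10}$$
Since $\ell\ge0$ on $[-a,a]$, we have $|r_*|<1$ in the upper half plane. On the real axis $|r_*|^2=\min(q,1)$.

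The definitions imply $a-|\rho|\arctan(a/|\rho|)=\pi(\gamma-\eta)$. Integration by parts then gives
$$\int_{-a}^a\ell\,dt=4\pi(\gamma-\eta),\qquad \int_{-a}^at^2\ell\,dt=\frac{4a^3}9-\frac{4\pi}3\rho^2(\gamma-\eta).\tag{11}$$
We expand (10) at large $z$, using $\rho^2\eta=\eta^3$. The result has the form (9), with
$$\delta^2=\frac{\gamma^2-\rho^2}3+\frac{a^3}{9\pi\gamma}=\delta_\theta^2 .$$

Hence $u_*=i\gamma(1+r_*)/(1-r_*)$ has positive imaginary part and behaves as $z-\delta_\theta^2/z$. Its linear coefficient is one, so ${\rm Im}(u_*-z)\ge0$. By Nevanlinna's theorem, $\Sigma_*=u_*-z$ is an allowed self-energy of mass $\delta_\theta^2$. Equation (8) gives its surviving fraction:
$$f=1-\frac1{4\pi\gamma}\int_{-a}^a\frac{a^2-x^2}{R^2}\,dx=1-\frac{a^3}{3\pi\gamma R^2}=F.\tag{12}$$

For $|x|>a$ we have $r_*=e^{i\psi}$, where
$$|\psi|=\frac1{2\pi}\int_{-a}^a\frac{\ell(t)\,dt}{|x|-t}+2\arctan\frac\eta{|x|}\le\frac{2\gamma|x|}{x^2-a^2}.\tag{13}$$
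The inequality follows from (11) and the evenness of $\ell$. Also $\ell(t)\le\log(a^2/t^2)$, so the first term in (13) is at most $\pi/4$. Thus $0<|\psi|<2\pi$, and $u_*=-\gamma\cot(\psi/2)$ is real and regular for $|x|>a$. The extremal spectrum is therefore confined to $[-a,a]$.

Finitely many singlets can approach this case. Discretize the measure of $\Sigma_*$ and give each singlet an invisible width term $\epsilon$. Refining the grid and then letting $\epsilon\to0$ gives $G\to G_*$ almost everywhere. We have $|G|\le1/\gamma$, and $G=O(1/x)$ uniformly at large $x$, so $f\to F$.

### *3.3. Proof of the Lower Bound*

Take any allowed $r$, and assume first that $\theta\ne\pi/2$. Define
$$E(z)=q(z)\left[1-\frac{r(z)}{r_*(z)}\right].$$
The only possible zero of $r_*$, at $z=i\eta$, is cancelled by $q$. The exponential in (10) is bounded away from zero because $\ell$ is bounded. So $E/(z+i)^2$ is analytic and bounded in the upper half plane. By (9), in the sector,
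$$E=\frac cz+o(z^{-1}),\qquad c=\frac{2i\gamma(\delta^2-\delta_\theta^2)}{R^2}.$$
Cauchy's estimates allow us to differentiate this expansion along the imaginary axis.

Let $k_L(x)=L^4/(x^2+L^2)^2$. Closing the contour in the upper half plane gives
$$\int E\,k_L\,dx=\frac\pi2\left[L\,E(iL)-iL^2E'(iL)\right]\ \longrightarrow\ -i\pi c\qquad(L\to\infty).\tag{14}$$

On the real axis there are two cases:
$$2\,{\rm Re}\,E=\begin{cases}|r_*|^2-|r|^2+|r-r_*|^2,&|x|\le a,\\[2pt] q\,\big(1-|r|^2+|r-r_*|^2\big),&|x|>a.\end{cases}$$
In the second case $q>1$ and $|r_*|=1$. Thus $2\,{\rm Re}\,E\ge|r_*|^2-|r|^2$ almost everywhere. Consequently
$$g\equiv2\,{\rm Re}(1-r)-(1-|r_*|^2)-2\,{\rm Re}\,E\le|1-r|^2.\tag{15}$$

For $|x|>a$ we have a second bound on $g$, which is independent of $r$. There $|q-r_*|^2=(q-1)^2+q|1-r_*|^2$, and so
$$g=2(1-q)+2\,{\rm Re}\big[r(q\bar r_*-1)\big]\le2\big(|q-r_*|-q+1\big)\le\frac{q\,\psi^2}{q-1}.\tag{16}$$

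The first two terms of $g$ have integrals $4\pi\gamma$ and $4\pi\gamma(1-F)$. Together with (14) this gives
$$\lim_{L\to\infty}\frac1{4\pi\gamma}\int g\,k_L\,dx=F+\frac{\delta_\theta^2-\delta^2}{R^2}.$$
We now use (15) for $|x|\le w$, and (16) and (13) for $|x|>w$. Since $0<k_L\le1$ and $q/(q-1)=(x^2+\rho^2)/(x^2-a^2)$,
$$f_w\ge F+\frac{\delta_\theta^2-\delta^2}{R^2}-\frac{2\gamma}\pi\int_w^\infty\frac{x^2(x^2+\rho^2)}{(x^2-a^2)^3}\,dx .\tag{17}$$
By continuity in $\theta$, this also holds at $\theta=\pi/2$.

For $\delta\le\delta_\theta$ the second term is nonnegative. Inserting $x^2-a^2\ge x^2(1-a^2/w^2)$ gives (6), and letting $w\to\infty$ gives $f\ge F$. With Section 3.2, this proves Theorem 1.

### *3.4. Conclusions for a Narrow Doublet*

Equations (5) and (6) turn a prediction made without singlets into a lower bound for every singlet sector of given $\delta$. The number of singlets matters little. At large $\delta/\gamma$, an infinite number lowers the signal only 16% below the worst case for one degenerate singlet.

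As an example, take $Q=\infty$, $M=1.5$ TeV and $\Gamma/M=0.015$, as appropriate to $\tan\beta\simeq34$. If $\delta\le3.3\gamma$, or $\delta/M\lesssim75$ GeV, then (6) leaves at least 33% of the signal within $|s-M^2|\le0.4M^2$. The MSSM rate scales roughly as $\tan^2\beta$, so the remainder is about the rate that ATLAS excludes at $\tan\beta=19$. This comparison is only indicative, since it ignores the variation of $W$ across the window.

## 4. Supersymmetric Models with Any Number of Singlets

So far $\delta$ has been a free parameter. To obtain a no-lose theorem we must bound it. We must also allow for signals so broad that neither $W$ nor the partial widths are constant.

### *4.1. A Bound without a Width Approximation*

Set $\gamma=0$, so that $\nu$ contains all channels. Then
$$\delta^2=-\tfrac12T^3\,(1/P)''\big|_{s=-Q^2}.$$
As in QCD sum rules [13], the input is a spacelike quantity. It can be computed in perturbation theory however the resonances overlap.

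**Theorem 2.** *Suppose that $\delta\le\bar\delta$, and that the window $I=\{|x|\le\sqrt5\,\bar\delta\}$ lies in $s>0$. Let $K=1-x^2/(5\bar\delta^2)$, and let $1/\overline W$ be the average of $1/W$ over $I$ with weight $K^2dx$. Then*
$$\sigma\ge\frac{y_b^2y_\tau^2\,\overline W}{96\,M\Gamma_{\rm eff}},\qquad M\Gamma_{\rm eff}=\frac{5\sqrt5}{3\pi}\,\bar\delta .\tag{18}$$

The proof adapts the parabola argument of Ref. [12]. Let $\mu$ be the spectral measure of $G$. The expansion $G=-1/z-\delta^2/z^3+o(z^{-3})$ along the imaginary axis gives $\int d\mu=1$ and $\int x^2d\mu=\delta^2$. Since $K<0$ outside $I$,
$$\int_IK\,d\mu\ge\int K\,d\mu\ge\tfrac45 .$$
The $\tau^+\tau^-$ channel keeps ${\rm Im}\,\Sigma$ bounded away from zero on a neighborhood of $I$. Hence $G$ is bounded there, and $d\mu={\rm Im}\,G\,dx/\pi$. Using $\int_IK^2dx=16\sqrt5\,\bar\delta/15$, the Cauchy–Schwarz inequality gives
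$$\int_IW|G|^2dx\ge\frac{\left(\int_IK\,{\rm Im}\,G\,dx\right)^2}{\int_IK^2dx/W}\ge\frac{3\pi^2\,\overline W}{5\sqrt5\,\bar\delta}.$$
Inserting this in (1) proves (18).

The right side of (18) is the narrow-width formula for a doublet of width $\Gamma_{\rm eff}$. For constant $W$, it is half the optimal value implied by (7) as $\gamma\to0$. The factor of two is lost in dropping ${\rm Re}\,G$.

### *4.2. Vacuum Stability*

Expand the singlets about the vacuum in real fields $\chi_k$ that diagonalize the singlet block of the mass matrix, with entries $m_k^2$. The interaction
$$V\supset\sum_k\chi_k\,(A_k\,\Phi^\dagger H+{\rm h.c.})$$
produces both the mixing, $|\delta_k|^2=|A_k|^2v^2/2$, and the cascade decays of $\Phi^0$ into $\chi_k$ and a light Higgs or $Z$ boson. We bound the $A_k$ by the method of Frère, Jones and Raby [14], assuming that the vacuum is the global minimum of a renormalizable potential.

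Restrict $V$ to $H^0=h/\sqrt2$, $\Phi^0=e^{i\alpha}\phi/\sqrt2$ and $\chi_k=n_k\chi$, where $n$ is a real unit vector. Take $V=0$ in the vacuum, and average $V$ over $(\phi,\chi)\to(-\phi,-\chi)$. Gauge invariance makes $V$ even under $(h,\phi)\to(-h,-\phi)$. The average is therefore
$$\tfrac12M^2\phi^2+\tfrac12m^2\chi^2+A\,h\phi\chi+U\big(\sqrt{h^2-v^2},\phi,\chi\big)\ge0 .\tag{19}$$
Here $m^2=\sum n_k^2m_k^2$ and $A=\sum n_k\,{\rm Re}(e^{-i\alpha}A_k)$. The function $U$ is the part of the quartic potential that is even in each field. All other cubic couplings have dropped out. We ignore the $O(v^2)$ dependence of $M^2$ on $\alpha$.

Now take $h^2=v^2+3b^2$, $\phi=b>0$ and $\chi=\pm\sqrt2\,b$, with the sign that makes the cubic term negative. Since $h\ge\sqrt3\,b$, Eq. (19) implies
$$\tfrac12(M^2+2m^2)-\sqrt6\,|A|\,b+U(\sqrt3,1,\sqrt2)\,b^2\ge0\qquad\text{for all }b>0.$$
Hence $A^2\le\Lambda(M^2+2m^2)$, where $\Lambda$ is any upper bound on $U(\sqrt3,1,\sqrt2)/3$ over all directions. Choose $n_k\propto{\rm Re}(e^{-i\alpha}A_k)/(M^2+2m_k^2)$, and add the results for $\alpha=0$ and $\alpha=\pi/2$. We obtain
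$$\sum_k\frac{|A_k|^2}{M^2+2m_k^2}\le2\Lambda ,\tag{20}$$
whatever the number of singlets.

Consider the superpotential $\lambda_kS_kH_uH_d+\frac13\kappa_{klm}S_kS_lS_m$, with arbitrary terms of lower degree and arbitrary soft terms. Define
$$\lambda^2=\sum_k|\lambda_k|^2,\qquad \kappa^2=\max_{|e|=1}\sum_k|\kappa_{klm}e_le_m|^2,$$
where $e$ is a complex vector. The $\lambda\kappa$ cross term is proportional to $h\phi\chi^2$ and is removed by the average. Up to terms of order $1/\tan\beta$,
$$4U\le\lambda_hh^4+\frac{g^2+g'^2}8(\phi^4-2h^2\phi^2)+\lambda^2(h^2\phi^2+h^2\chi^2+\phi^2\chi^2)+\kappa^2\chi^4 .$$
Here $\lambda_h$ is the light Higgs quartic coupling, including stop corrections. We may thus take
$$\Lambda=\tfrac1{12}\left[9\lambda_h-\tfrac58(g^2+g'^2)+11\lambda^2+4\kappa^2\right].\tag{21}$$

### *4.3. The Guaranteed Rate*

We choose $Q^2=2M^2$ and evaluate $\delta^2$ to first order in $v^2/M^2$ and $1/16\pi^2$. The self-energy includes tree-level mixing and the two-body decay channels. Loops containing $\Phi$ itself are radiative corrections to the resonance, and we omit them along with the other radiative corrections. Sfermions are taken to be heavy.

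At the spacelike point, singlet widths and the $H^0$–$A^0$ splitting enter only at higher order. With $p_k=m_k^2/M^2$, there are three contributions.

*Mixing.* Each singlet contributes $27|A_k|^2v^2/[2(2+p_k)^3]$. The maximum of $27(1+2p)/(2+p)^3$ for $p\ge0$ is $32/9$. By (20), the sum is at most $\frac{32}9\Lambda v^2M^2$.

*Cascade decays.* Each singlet gives $d\nu\le|A_k|^2dt/16\pi^2$ for $t>m_k^2$. It therefore contributes at most $27|A_k|^2M^2/[32\pi^2(2+p_k)^2]$. Since $(1+2p)/(2+p)^2\le1/3$, the sum is at most $9\Lambda M^4/16\pi^2$.

*Fermion pairs.* For a pair with masses $m_i,m_j$, the squared amplitude is at most $t-(m_i-m_j)^2$ times the sum of the squared chiral couplings. Phase space is largest for massless particles. The squared couplings, summed over all pairs, are unchanged by unitary mixing. Hence $d\nu\le Y\,t\,dt/16\pi^2$ for all masses and phases, where
$$Y=3y_b^2+y_\tau^2+\lambda^2+\tfrac12(3g^2+g'^2).$$
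The top coupling is of order $1/\tan\beta$ and has been dropped. The contribution is at most $27YM^4/64\pi^2$.

Adding the three terms, Eq. (18) holds with
$$\bar\delta^2=\frac{32}9\,\Lambda v^2M^2+\frac{M^4}{16\pi^2}\left(9\Lambda+\frac{27}4Y\right),\tag{22}$$
provided $\sqrt5\,\bar\delta<3M^2/2$, which is the condition that $I$ lie in $s>0$. The only mass parameters in (22) are $M$ and $v$. A light sfermion pair with trilinear coupling $A_f$ would add at most $27|A_f|^2M^2/128\pi^2$ per color.

For numerical values we take
$$\lambda^2+\kappa^2\le0.5,\qquad \lambda_h=0.13,\qquad g^2=0.42,\qquad g'^2=0.13,\qquad 3y_b^2+y_\tau^2=6.5\times10^{-4}\tan^2\beta .$$
Then $\Lambda\le0.53$. Let $\Gamma_0=(3y_b^2+y_\tau^2)M/16\pi$ be the width with only $b$ and $\tau$ decays, and let $\sigma_0$ be the corresponding MSSM signal. Equation (18) becomes
$$\frac\sigma{\sigma_0}\ge\frac{\overline W}{W(M^2)}\,\frac{\Gamma_0}{\Gamma_{\rm eff}} .$$

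**Table 2:** The guaranteed signal, from Eqs. (18) and (22).

| $M$ (TeV) | $\tan\beta$ | $\bar\delta/M^2$ | Window in $\sqrt s/M$ | $\Gamma_{\rm eff}/M$ | $\Gamma_0/\Gamma_{\rm eff}$ |
|---|---|---|---|---|---|
| 1 | 30 | 0.47 | 0.47–1.62 | 0.56 | 2.0% |
| 1 | 50 | 0.52 | 0.40–1.70 | 0.62 | 5.2% |
| 2 | 30 | 0.37 | 0.59–1.46 | 0.44 | 2.6% |
| 2 | 50 | 0.43 | 0.52–1.55 | 0.51 | 6.3% |

### *4.4. Conclusions for Supersymmetric Singlet Models*

Within the stated assumptions, no choice of singlet or electroweakino parameters can push the signal below the level of Table 2. Unlike Theorem 1, these numbers are not optimal, since each contribution to (22) was maximized separately.

At $M=1$ TeV and $\tan\beta=50$, the MSSM rate is roughly 40 times the ATLAS limit. The guaranteed rate is then of the order of the present sensitivity to a narrow resonance. The worst-case signal is broad, however, and converting it into an exclusion would require a dedicated analysis.

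## 5. Conclusions

The no-lose theorem of Ref. [1] guaranteed one Higgs signal in one model. At the level of rates, we have extended it to the heavy doublet and to singlet sectors of any size. For given total mixing, the largest possible loss of signal is now known exactly, through Eq. (5). For strong mixing the surviving fraction falls only as $\gamma/\delta$, however large the invisible widths. In supersymmetric models vacuum stability bounds $\delta$, and Eqs. (18) and (22) give a minimum cross section for every singlet spectrum.

On the experimental side, the least favorable signal is a broad excess of tau pairs accompanied by $b$ jets. Limits quoted for wide line shapes, in addition to narrow resonances, would turn these bounds into exclusions valid for all such singlet sectors.
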